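# Optimal Exponents for Graph Packing Problems on Graphs of Bounded Width

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $H$ be a fixed connected graph that is not a block graph. Esmer and Marx showed that vertex-disjoint copies of $H$ can be packed optimally in time $2^{O(w\log w)}n^{O(1)}$ on graphs of treewidth $w$. Their lower bound assumes the Exponential-Time Hypothesis and leaves the constant in the exponent open. We show that this constant is governed by $s(H)$, the largest size of a separator of $H$ whose vertices are tied together on each of its two sides.

- For every such $H$, the list version of $H$-Packing can be solved in time $2^{O(w)}w^{(1-1/s(H))w}n^{O(1)}$ on graphs of pathwidth $w$. The constant $1-1/s(H)$ is optimal if and only if the Primal Pathwidth SETH holds. The lower bound needs no lists if, for example, $H$ is regular or a core.
- For almost all graphs $H$, and for all cycles, we reach the same running time on graphs of treewidth $w$. For these graphs the optimal exponent of $H$-Packing is therefore determined.
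- Cycle Packing can be solved in time $2^{O(w)}w^{w/2}n^{O(1)}$ on graphs of treewidth $w$, and the constant $1/2$ is optimal under the same hypothesis.

## 1 Introduction

For many problems that are single-exponential in treewidth, the best possible base of the exponent is known. This program was started by Lokshtanov, Marx and Saurabh [14], and triangle packing was one of their first examples. Much less is known about *slightly superexponential* problems [15], whose running time is $2^{\Theta(w\log w)}n^{O(1)}$. Here the analogue of the base is the constant in front of $w\log w$. Lampis [12] determined it for Coloring, using the Primal Pathwidth SETH (pw-SETH).

Packing problems give an infinite family of slightly superexponential problems. Esmer and Marx [8] obtained tight bounds for packing cliques. For an arbitrary pattern $H$ they gave a $2^{O(w\log w)}n^{O(1)}$ algorithm. They ruled out $2^{o(w\log w)}n^{O(1)}$ under the Exponential-Time Hypothesis (ETH) whenever some block of $H$ is not a clique. Cygan et al. [6] had earlier proved such a lower bound for Cycle Packing. These results leave two questions.

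1. **Which feature of $H$ determines the running time?** The algorithm of [8] remembers which vertices of a bag belong to the same copy, so its exponent grows with the size of $H$. The lower bound uses only one small separator of $H$. Neither explains whether, say, long cycles are harder to pack than short ones.

2. **What is the real obstacle to faster algorithms?** Two recent preprints announce a refutation of the ETH; see the accounts in [13, 16]. Molter [16] recovered the coarse bound for Cycle Packing from $\mathrm{FPT}\ne\mathrm{W}[1]$. Lampis and Vasilakis [13] note that the pw-SETH survives, and argue that lower bounds should be replaced by equivalences.

We address both questions by expressing the optimal exponent as an explicit multiple of the exponent of 3-SAT.

### 1.1 Our Results

Throughout, $H$ is a fixed connected graph on $h$ vertices that is not a block graph. Suppose that every vertex $v$ of a graph $G$ has a list $\Lambda(v)\subseteq V(H)$. A *copy* of $H$ is an injective homomorphism $f\colon H\to G$ with $x\in\Lambda(f(x))$ for all $x$. We call $x$ the *role* of $f(x)$. A *packing* is a set of vertex-disjoint copies, and an *$H$-partition* is a packing that covers $V(G)$.

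> **List $H$-Packing**
> **Input:** An $n$-vertex graph $G$ with lists.
> **Output:** The maximum size of a packing.

> **List $H$-Partition**
> **Input:** An $n$-vertex graph $G$ with lists.
> **Question:** Does $G$ have an $H$-partition?

The problems $H$-Packing and $H$-Partition are the cases in which all lists equal $V(H)$.

For $D\subseteq V(H)$, let $N(D)$ be the set of neighbors of $D$ outside $D$, and let $N[D]=D\cup N(D)$. Let $E_D$ be the set of edges with at least one endpoint in $D$. A nonempty set $D$ is *linked* if the graph $(N[D],E_D)$ is connected.

**Definition 1.1.** A set $T\subseteq V(H)$ is a *seam* if $V(H)\setminus T$ can be partitioned into two linked sets $L$ and $R$ with $N(L)=N(R)=T$. We write $s=s(H)$ for the largest size of a seam.

For example, $s(C_\ell)=2$ and $s(K_\ell-e)=\ell-2$ for $\ell\ge4$, and $s(K_{a,b})=\max(a,b)$ for $a,b\ge2$. Seams can be much larger than minimal separators. Subdivide every edge of a path on $j\ge2$ vertices, and join a new vertex to the $j$ original ones. These $j$ vertices form a seam, although the graph is outerplanar and its minimal separators have size at most two.

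For a problem $\Pi$, let $\gamma_{\rm pw}(\Pi)$ be the infimum of all $\gamma$ such that $\Pi$ has a deterministic $2^{\gamma w\log w}n^{O(1)}$ algorithm when a path decomposition of width $w$ is given. Define $\gamma_{\rm tw}(\Pi)\ge\gamma_{\rm pw}(\Pi)$ in the same way with tree decompositions.

Let $\kappa$ be the infimum of all $\delta$ such that a 3-CNF formula $\varphi$ can be tested for satisfiability in time $2^{\delta p}|\varphi|^{O(1)}$, given a path decomposition of its primal graph of width $p$. Then $\kappa\le1$, and the pw-SETH [12] is the statement $\kappa=1$. Our first theorem assumes no hypothesis.

**Theorem 1.2.** *Given a path decomposition of width $w$, List $H$-Packing can be solved in time $2^{O(w)}w^{(1-1/s)w}n^{O(1)}$. Moreover,*
$$\gamma_{\rm pw}(\text{List }H\text{-Packing})=\gamma_{\rm pw}(\text{List }H\text{-Partition})=\kappa\cdot\Bigl(1-\frac1{s(H)}\Bigr).$$

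Call $H$ *tame* if it satisfies one of the following conditions.

- $H$ is a core, that is, every homomorphism $H\to H$ is an automorphism.
- $H$ has a seam $T$ of size $s$ such that the set $Q$ of non-isolated vertices of $H[T]$ satisfies $\deg_H(x)\ge\deg_H(x')$ for all $x\in Q$ and $x'\in V(H)\setminus Q$.

The second condition holds if $H$ is regular, and also if some largest seam is an independent set. All the examples $C_\ell$, $K_\ell-e$ and $K_{a,b}$ are tame.

**Theorem 1.3.** *If $H$ is tame, then $\gamma_{\rm pw}(H\text{-Packing})=\gamma_{\rm pw}(H\text{-Partition})=\kappa(1-1/s)$.*

For tree decompositions we also have to process join nodes within this time.

**Theorem 1.4.** *Let $\beta=1-1/s$ if $s\ge5h/6$ or $H$ is a cycle, and let $\beta=1-1/(5s)$ otherwise. Given a tree decomposition of width $w$, List $H$-Packing can be solved in time $2^{O(w)}w^{\beta w}n^{O(1)}$.*

**Corollary 1.5.** *Assume the pw-SETH. Then*
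$$\gamma_{\rm tw}(H\text{-Packing})=\gamma_{\rm tw}(H\text{-Partition})=1-\frac1{s(H)}$$
*for every cycle of length at least four, and for a $1-o(1)$ fraction of all graphs $H$ on $h$ labeled vertices as $h\to\infty$.*

The same methods apply to Cycle Packing, which asks for the maximum number of vertex-disjoint cycles of arbitrary lengths.

**Theorem 1.6.** *Given a tree decomposition of width $w$, Cycle Packing can be solved in time $2^{O(w)}w^{w/2}n^{O(1)}$. Moreover, $\gamma_{\rm pw}(\text{Cycle Packing})\ge\kappa/2$. Hence both of its exponents equal $1/2$ under the pw-SETH.*

Two cases remain open. If $H$ is not tame, we prove the lower bound only with lists. If $s<5h/6$ and $H$ is not a cycle, we only place the treewidth exponent of the list problem between $\kappa(1-1/s)$ and $1-1/(5s)$.

## 2 Technical Overview

### 2.1 Preliminaries

Logarithms are binary, and constants in $O(\cdot)$ may depend on $H$. We use nice tree decompositions with empty bags at the root and the leaves [5]. For a node $t$, we write $B_t$ for its bag and $W_t$ for the set of vertices forgotten at or below $t$. Every bag has at most $k=w+1$ vertices.

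Every set $D\subseteq V(H)$ splits uniquely into linked sets with pairwise disjoint closed neighborhoods. We call them the *clusters* of $D$.

Let $D\ne V(H)$ be linked. Delete from $H$ the vertices of $D$ and all edges inside $N(D)$. The components of the remaining graph are the *branches* of $D$. Since $H$ is connected, every branch meets $N(D)$, and we call this intersection its *port*. The ports partition $N(D)$. Every edge of $H$ either lies inside $N[D]$ or belongs to a branch.

**Observation 2.1.** *Let $L,T,R$ partition $V(H)$, where $R$ is linked and $N(R)=T$. If some linked set $D\subseteq L$ has $T\subseteq N(D)$, then $T$ is a seam.*

*Proof.* There are no edges between $L$ and $R$, so $N(L)=T$. The edges of $E_D$ connect all of $T$, and every component of $H[L]$ has a neighbor in $T$. Hence $L$ is linked. ∎

**Lemma 2.2.** *We have $s\ge2$, and every port has at most $s$ vertices.*

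*Proof.* Take two nonadjacent vertices in one block of $H$, and let $T$ be an inclusion-minimal set separating them. Then $|T|\ge2$. The two components of $H-T$ that contain these vertices both have neighborhood $T$. So $T$ is a seam by Observation 2.1.

Now let $P$ be a port of $D$ with $|P|\ge2$. Let $C$ be its branch and put $R=V(C)\setminus P$. The edge set of $C$ is exactly $E_R$. Thus $R$ is linked and $N(R)=P$. Since $P\subseteq N(D)$, Observation 2.1 shows that $P$ is a seam. ∎

### 2.2 Gadgets and the Lower Bound

Take $m$ disjoint copies of a seam. Their $sm$ vertices can be regrouped into $m$ copies of the seam in $(m!)^{s-1}$ ways. If we attach copies of $L$ according to one grouping and copies of $R$ according to another, the result has an $H$-partition only when the groupings agree. So $sm$ vertices of a bag carry about $(s-1)m\log m$ bits from one gadget to another.

Storing permutations in a bag is the idea behind the lower bounds of [6, 8, 15]. To lose nothing in the constant, we use a largest seam in full, and we split the bag into many registers, only three of which are accessed at a time. Our gadgets are built from the vertex-duplication gadget of Kirkpatrick and Hell [11], which is also used in [8].

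### 2.3 Algorithmic Results

The matching algorithm rests on an exchange argument. If two partial copies have the same linked set $D$ of forgotten roles, then they can trade any branch of $D$. So we need not remember which ports belong to the same copy. It suffices to know which bag vertices form a port, and ports have size at most $s$.

At a join node, each of the three tables involved is insensitive to a different set of such trades. This turns the join into matrix products. Matrix multiplication was brought to dynamic programming on decompositions by Dorn [7]. The device of splitting the instance into three parts, each exploiting one table, is modeled on Strassen's bound on asymptotic tensor rank [17]; see [1] for its use at join nodes of single-exponential algorithms.

For cycles we use the classical factorization of a matching diagram into caps, cups and a permutation. It reduces the join to convolutions in the symmetric group, which we compute with Clausen's Fourier transform [2, 3].

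## 3 Gadgets

Fix vertices $y,z$ of $H$ whose distance equals the diameter of $H$. To add a *connector* between two vertices $p$ and $q$, we add a fresh copy of $H-z$, called the *interior*. We join both $p$ and $q$ to the copies of the neighbors of $z$. Interior vertices receive no other neighbors. The interior together with either end is a copy of $H$.

**Lemma 3.1.** *In every $H$-partition, the interior of a connector is covered by a single copy, whose remaining vertex is one of the two ends.*

*Proof.* Consider the copy that covers the interior vertex $y$. All its vertices are within distance $\operatorname{diam}(H)$ of $y$. A path from $y$ that leaves the interior does so through $p$ or $q$, after at least $\operatorname{diam}(H)$ steps. Hence the copy consists of $h$ of the $h+1$ vertices of the connector. If it omitted an interior vertex, then it would contain all neighbors of that vertex, and no other copy could cover it. ∎

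**Lemma 3.2.** *Let $G_0$ be a graph, and let $\mathcal Y$ be a family of nonempty vertex sets whose sizes are divisible by $h$ and whose vertices have full lists. For each $Y\in\mathcal Y$ we can add a gadget with $O(|Y|)$ new vertices, adjacent only to each other and to $Y$, so that the resulting graph $G$ has the following property. It has an $H$-partition if and only if $G_0-\bigcup\mathcal Y'$ has one for some subfamily $\mathcal Y'\subseteq\mathcal Y$ of pairwise disjoint sets.*

*Proof.* **Construction of the gadget.** Let $|Y|=hj$. Add $hj$ fresh copies of $H$, called *on-hubs*, and $(h-1)j$ fresh copies, called *off-hubs*. All new vertices have full lists. Connect one vertex of each on-hub to a vertex of $Y$ by a connector, using each vertex of $Y$ once.

The on-hubs have $h(h-1)j$ other vertices, exactly as many as the off-hubs have. Pair them up by connectors so that the hubs form a connected structure. To do so, place the off-hubs in a row, join each two consecutive ones through a separate on-hub, and pair the remaining vertices arbitrarily.

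**Behavior of the gadget.** Consider an $H$-partition of $G$. A copy that meets a hub and avoids all interiors must have the same vertex set as that hub. In this case we call the hub *used*. By Lemma 3.1, a vertex of a hub is covered by its connector exactly when the hub is unused.

Thus a connector between two hubs joins a used hub to an unused one. By connectivity, the used hubs are either exactly the on-hubs or exactly the off-hubs. In the first case the gadget covers all of $Y$, and in the second it covers no vertex of $Y$. Both alternatives can be realized. All copies that contain no new vertex lie in $G_0$, and the lemma follows. ∎

## 4 Lower Bound for $H$-Partition

We treat the list problem and the tame case together. Fix a seam $T$ of size $s$ with sides $L$ and $R$. If we rely on the degree condition in the definition of tameness, we take the seam it provides.

### 4.1 Storing Information in a Seam

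Let $K$ be the graph on $T\times[m]$ in which $(x,i)$ and $(x',i')$ are adjacent whenever $xx'\in E(H)$. In the list problem, $(x,i)$ has the list $\{x\}$. All other vertices in this section have full lists.

A *transversal* is a set that contains exactly one vertex $(x,i)$ for each $x\in T$. A *code* is a partition of $T\times[m]$ into $m$ transversals. There are $(m!)^{s-1}$ codes.

To *attach $L$ along a code* means to add, for each of its transversals, a fresh copy of $H[L]$ joined to the transversal as $L$ is joined to $T$. Attaching $R$ is defined in the same way. Let $G(M,M')$ be obtained from $K$ by attaching $L$ along $M$ and $R$ along $M'$. Every vertex of $G(M,M')$ is a duplicate of a vertex of $H$, which we call its *class*.

**Lemma 4.1.** *In the list problem, and without lists if $H$ is tame, $G(M,M')$ has an $H$-partition if and only if $M=M'$.*

*Proof.* If $M=M'$, then each transversal forms a copy with its two attachments.

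Conversely, consider an $H$-partition. It has $m$ copies. Call an edge *outer* if it is not an edge of $K$. There are $m(|E(H)|-|E(H[T])|)$ outer edges. We show that the partition uses all of them.

- *Lists.* For $x\in T$, the $m$ vertices of class $x$ must all have role $x$. So each copy contains exactly one of them. Each copy therefore uses exactly $|E(H[T])|$ edges of $K$, and counting gives the claim.

- *Cores.* Mapping vertices to their classes is a homomorphism to $H$. Its composition with a copy is an automorphism of $H$, and hence a bijection on edges. Again each copy uses exactly $|E(H[T])|$ edges of $K$.

- *The degree condition.* Let $U$ be the set of the $m(h-|Q|)$ vertices whose class is not in $Q$. Each has the same degree in $G(M,M')$ as its class has in $H$. Every role is given to exactly $m$ vertices, and $V(H)\setminus Q$ consists of $h-|Q|$ roles of smallest degree. So the degrees of the roles given to $U$ sum to at least $m\sum_{x\notin Q}\deg_H(x)$. This is the sum of the degrees of the vertices of $U$. Hence all edges at $U$ are used, and these include all outer edges.

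It follows that every component of the graph of outer edges lies within one copy. Since $L$ and $R$ are linked, each transversal is connected to its attachment by outer edges. If $M\neq M'$, then some transversal of $M$ meets two transversals of $M'$. Its component then has more than $h$ vertices, a contradiction. ∎

### 4.2 The Reduction

**Theorem 4.2.** *We have $\gamma_{\rm pw}(\text{List }H\text{-Partition})\ge\kappa(1-1/s)$. If $H$ is tame, the same holds for $H$-Partition.*

*Proof.* Suppose the problem can be solved in time $2^{\gamma w\log w}n^{c}$ with $c\ge1$. Let $\varphi$ be a 3-CNF formula without empty clauses, given with a nice path decomposition of width $p$. Fix a large constant $r$.

**Registers and epochs.** Assign each variable to one of $p+1$ memory cells so that variables sharing a bag get different cells. Scanning the decomposition gives a sequence of polynomially many *steps*. A step either overwrites a cell with an arbitrary bit, when a variable is introduced, or tests a clause on at most three cells. The formula is satisfiable exactly when some run passes all tests.

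Divide the cells into $r$ *registers* of $b=\lceil(p+1)/r\rceil$ cells each, padding if necessary. For every register, add an initial step that writes arbitrary contents and a final step that accepts any contents. An *epoch* is a register together with two consecutive steps that access it. The earlier step *opens* the epoch and the later step *closes* it.

Each step $I$ is now a nonempty relation on the at most six epochs that it opens or closes. This relation lists the permitted old and new contents of its registers. Thus $\varphi$ is satisfiable if and only if the epochs can be given values in $\{0,1\}^b$ that satisfy all these relations.

**Construction of the instance.** Let $m$ be the least positive multiple of $h$ with $(m!)^{s-1}\ge2^b$. Assign distinct codes to the values in $\{0,1\}^b$. We build a graph $G_0$ as follows.

1. For each epoch $e$, add a copy $K_e$ of $K$.
2. For each step $I$ and each tuple $a$ of its relation, make the following attachments. If $I$ opens $e$, attach $L$ to $K_e$ along the code of $a(e)$. If $I$ closes $e$, attach $R$ to $K_e$ along the code of $a(e)$. Let $Y_{I,a}$ be the set of vertices added for $I$ and $a$.
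3. Add a set $Z_I$ of $h$ isolated vertices for each $I$, and a set $Z_{I,a}$ of $h$ isolated vertices for each pair $I,a$.

Let $\mathcal Y$ consist of all sets $Y_{I,a}\cup Z_{I,a}$ and $Z_{I,a}\cup Z_I$. Their sizes are divisible by $h$, because $m$ is. Let $G$ be the graph given by Lemma 3.2.

**Equivalence of the instances.** The isolated vertices of $G_0$ can only be covered by the subfamily $\mathcal Y'$. So for each step $I$, the subfamily contains $Z_{I,a}\cup Z_I$ for exactly one tuple $a$, and contains $Y_{I,a'}\cup Z_{I,a'}$ precisely for the other tuples $a'$. Conversely, every choice of one tuple per step gives such a subfamily.

For this choice, $G_0-\bigcup\mathcal Y'$ is the disjoint union of graphs $G(M_e,M'_e)$, one for each epoch $e$. Here $M_e$ and $M'_e$ encode the values given to $e$ by the steps that open and close it. By Lemma 4.1, this union has an $H$-partition exactly when the two values agree for every epoch. Hence $G$ has an $H$-partition if and only if $\varphi$ is satisfiable.

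**Pathwidth and size.** Create one bag for each pair $I,a$, ordered by steps. It contains $Y_{I,a}$, $Z_{I,a}$, $Z_I$ and the two gadgets of this pair, which together have $O(m)$ vertices. It also contains $K_e$ for each epoch $e$ that opens no later than $I$ and closes no earlier than $I$. There are at most $r+3$ such epochs.

This is a path decomposition of width $w\le(rs+c_1)m$, where $c_1$ depends only on $H$. The size of $G$ and the time to construct it are $2^{6b}|\varphi|^{O(1)}$.

**Running time.** For fixed $r$ and $p\to\infty$, we have $(s-1)m\log m=(1+o(1))p/r$. We therefore decide $\varphi$ in time $2^{(\delta+o(1))p}|\varphi|^{O(1)}$, where
$$\delta=\gamma\cdot\frac{s+c_1/r}{s-1}+\frac{6c}{r}.$$
Since $r$ is arbitrary, $\kappa\le\gamma s/(s-1)$. ∎

**Corollary 4.3.** $\gamma_{\rm pw}(\text{Cycle Packing})\ge\kappa/2$.

*Proof.* Apply the reduction to the tame graph $C_4$. Here $G_0$ is bipartite, the hubs are 4-cycles, and every connector is a $K_{2,3}$ with nonadjacent ends. So $G$ is triangle-free. It has at least $|V(G)|/4$ disjoint cycles exactly when it has a $C_4$-partition. ∎

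## 5 Algorithm for List $H$-Packing

### 5.1 Pieces and States

**Definition 5.1.** A *piece* at a node $t$ is a pair $(D,g)$, where $D\ne V(H)$ is linked and $g\colon N(D)\to B_t$ is injective. Its *records* are the triples $(D,P,g|_P)$ for the ports $P$ of $D$. The *trace* of a family of pieces with disjoint images is the set of all their records. A *state* at $t$ is the trace of such a family.

A set of records with disjoint images in $B_t$ is a state exactly when, for every $D$, all ports of $D$ occur equally often. In particular, removing the records of a piece from a state leaves a state.

**Lemma 5.2.** *A state can be stored in $(1-1/s)k\log k+O(k)$ bits. Hence there are $2^{O(k)}k^{(1-1/s)k}$ states at each node.*

*Proof.* For each bag vertex, store whether it occurs in a record and, if so, the sets $D$ and $P$ and its role. This takes $O(k)$ bits. Call the vertex with the least role in a record its *leader*. For each non-leader, in a fixed order, store the position of its leader in the bag. By Lemma 2.2, there are at most $(1-1/s)k$ non-leaders. ∎

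We will use maps whose values are vertices of $G$ or nodes of the decomposition. A node $u$ serves as a placeholder for an unspecified vertex of $W_u$. Such a map $\phi$, defined on a set $U\subseteq V(H)$, is *proper* if the following hold.

- **(P1)** For every node $u$ and every cluster $D$ of $\phi^{-1}(u)$, we have $N(D)\subseteq U$, and $(D,\phi|_{N(D)})$ is a piece at $u$. We call it a *$u$-piece* of $\phi$, and say that it *defers* all edges inside $N[D]$.
- **(P2)** Every edge of $H[U]$ that is not deferred is mapped to an edge of $G$.

A family of such maps is *disjoint* if no vertex of $G$ occurs twice as a value, either within one map or in two maps.

### 5.2 Description of the Dynamic Programming Algorithm

A *patch* at $t$ is a pair $(D,\psi)$, where $D$ is linked and $\psi$ is a proper map on $N[D]$ such that

- $\psi(N(D))\subseteq B_t$, and
- every $x\in D$ is mapped to a child of $t$, or to the vertex $v$ if $t$ forgets $v$ and $x\in\Lambda(v)$.

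A *layout* at $t$ is a disjoint family $X$ of patches. Its *outer trace* $\sigma_t(X)$ is the trace of the pieces $(D,\psi|_{N(D)})$ with $D\ne V(H)$. For a child $u$, let $\sigma_u(X)$ be the trace of all $u$-pieces in $X$. Let $\operatorname{gain}(X)$ be $1$ if $t$ forgets a vertex that $X$ uses, and $0$ otherwise.

For every state $\sigma$ at $t$, define
$$A_t(\sigma)=\max_{X:\ \sigma_t(X)=\sigma}\Bigl(\operatorname{gain}(X)+\sum_{u\text{ child of }t}A_u(\sigma_u(X))\Bigr),\tag{1}$$
where an empty maximum is $-\infty$. We first show that $A_{\rm root}(\emptyset)$ is the largest number of vertices that a packing can cover.

**Lemma 5.3.** *Every packing covers at most $A_{\rm root}(\emptyset)$ vertices.*

*Proof.* Fix a packing. For a node $t$, let $\sigma^t$ be the trace of the pairs $(D,f|_{N(D)})$, where $f$ is a copy in the packing and $D\ne V(H)$ is a cluster of $f^{-1}(W_t)$. These are pieces, because all neighbors of $W_t$ lie in $B_t$. We show by induction that $A_t(\sigma^t)$ is at least the number of covered vertices in $W_t$.

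Consider each copy $f$ that is not contained in $W_u$ for a child $u$, and each cluster $D$ of $f^{-1}(W_t)$. For $x\in N[D]$, let $\psi(x)=u$ if $f(x)\in W_u$ for a child $u$, and let $\psi(x)=f(x)$ otherwise. These patches form a layout with outer trace $\sigma^t$ and with trace $\sigma^u$ at each child $u$. Its gain is $1$ exactly when $t$ forgets a covered vertex. Now apply (1). ∎

For the converse, we build a packing from the root downwards. Let $F$ be a set of nodes, none of which is an ancestor of another. A *draft* on $F$ is a disjoint family of proper maps $V(H)\to V(G)\cup F$ that respects the lists and uses no vertex of $W_u$ for any $u\in F$. A draft on the empty set is a packing.

**Lemma 5.4 (Exchange lemma).** *Let $\Phi$ be a draft on $F$ and let $t\in F$. Let $\mathcal X$ be a family of pieces at $t$ with disjoint images that has the same trace as the $t$-pieces of $\Phi$. Then there is a draft on $F$ whose $t$-pieces are exactly $\mathcal X$. It uses the same vertices in the same roles as $\Phi$, and has the same $u$-pieces for all $u\ne t$.*

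*Proof.* We treat one linked set $D$ at a time. Let $\phi_1,\dots,\phi_j$ be the maps that have a $t$-piece with first entry $D$. Since the traces agree, $\mathcal X$ has exactly $j$ pieces with first entry $D$, say $(D,g_1),\dots,(D,g_j)$. Moreover, for each branch $C$ of $D$ with port $P$, there is a permutation $\pi_C$ of $[j]$ with $g_i|_P=\phi_{\pi_C(i)}|_P$ for all $i$.

Replace $\phi_1,\dots,\phi_j$ by $\phi'_1,\dots,\phi'_j$, where $\phi'_i$ equals $t$ on $D$ and equals $\phi_{\pi_C(i)}$ on each branch $C$. The same vertices are used in the same roles.

Consider any other piece $(D',g')$ of some $\phi_i$. We have $D'\cap N[D]=\emptyset$. For a $t$-piece this holds because $D$ and $D'$ are different clusters. For a $u$-piece with $u\ne t$ it holds because $N[D]$ is mapped into $\{t\}\cup B_t$. So no edge of $E_{D'}$ is deleted when the branches of $D$ are formed. As $D'$ is linked, $N[D']$ lies within a single branch.

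Thus every other piece moves unchanged with its branch. Pieces from different branches do not merge, since branches are vertex-disjoint. They do not merge with $D$ either: the closed neighborhood of another $t$-piece avoided $N[D]$ before, and it is the same subset of $V(H)$ now. This proves (P1), and shows that the only change in the pieces is that those with first entry $D$ become $(D,g_1),\dots,(D,g_j)$.

For (P2), an edge inside $N[D]$ is deferred. Any other edge belongs to a branch. It moves with that branch, together with any piece that deferred it. ∎

**Lemma 5.5.** *Some packing covers $A_{\rm root}(\emptyset)$ vertices.*

*Proof.* Define the *value* of a draft on $F$ as the number of vertices it uses plus $\sum_{u\in F}A_u(\sigma^u)$, where $\sigma^u$ is the trace of its $u$-pieces. The empty draft on $\{\text{root}\}$ has value $A_{\rm root}(\emptyset)$, which is finite by Lemma 5.3. We show how to replace any $t\in F$ by its children without changing the value. Repeating this ends with $F=\emptyset$ and proves the lemma.

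Choose a layout $X$ that attains the maximum in (1) for $\sigma^t$. By Lemma 5.4, we may assume that the $t$-pieces of the draft are exactly the pairs $(D,\psi|_{N(D)})$ given by the patches of $X$ with $D\ne V(H)$. For each of these, replace the placeholder $t$ on $D$ by $\psi|_D$. If $X$ has a patch with $D=V(H)$, add it as a new map.

Within one map, the sets $N[D]$ of different $t$-pieces are disjoint. So for each child $u$, the new $u$-pieces are exactly those of $X$. An edge that was deferred by a $t$-piece is now deferred by a piece at a child or mapped to an edge of $G$, because the patch is proper. All other pieces and edges are unaffected.

The only vertex that can be newly used is the vertex forgotten at $t$. It lies in $W_t$ and so was unused, and its role is in its list. We thus have a draft again, and by (1) it has the same value. ∎

### 5.3 Update Rules

**Leaf node.** The only layout is empty, and $A_t(\emptyset)=0$.

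**Introduce node.** Let $t$ introduce $v$ and have child $u$. Every patch maps $D$ to $u$ and $N(D)$ into $B_u$, so it contributes the same records to both traces. Conversely, every piece at $u$ gives such a patch, since all edges inside $N[D]$ are deferred. Hence $A_t(\sigma)=A_u(\sigma)$ if $v$ does not occur in $\sigma$, and $A_t(\sigma)=-\infty$ otherwise.

**Forget node.** Let $t$ forget $v$ and have child $u$. At most one patch of a layout uses $v$, and the other patches behave as in the previous case. Hence $A_t(\sigma)$ is the maximum of $A_u(\sigma)$ and the values
$$1+A_u\bigl((\sigma\setminus\sigma_t(\psi))\cup\sigma_u(\psi)\bigr),$$
taken over the single patches $\psi$ that use $v$ and satisfy $\sigma_t(\psi)\subseteq\sigma$. There are only $k^{O(1)}$ patches.

**Join node.** Enumerating all layouts would be too slow. Instead we use that two $N\times N$ matrices can be multiplied with $O(N^{2.4})$ arithmetic operations [4].

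**Lemma 5.6.** *At a join node, the table $A_t$ can be computed from the tables of the children in time $2^{O(k)}k^{\beta^*k}n^{O(1)}$, where*
$$\beta^*=\max_{1\le d\le h}\Bigl(1-\frac{4+\lceil d/s\rceil}{5d}\Bigr).$$

*Proof.* Write $t_0=t$, and let $t_1,t_2$ be the children.

**Types.** The *type* of a patch $(D,\psi)$ is $\tau=(D_1,D_2)$, where $D_i=\psi^{-1}(t_i)$. Put $D_0=D=D_1\cup D_2$. By (P1), there is no edge between $D_1$ and $D_2$, and neither set equals $V(H)$. As $H$ is connected, $D\ne V(H)$. Let $d_\tau=|N(D)|\ge1$ and $q_\tau=\lceil d_\tau/s\rceil$.

For each $i\in\{0,1,2\}$, the ports of the clusters of $D_i$ are disjoint subsets of $N(D)$. Together with singletons for the remaining vertices, they partition $N(D)$ into parts of size at most $s$. Merge parts until exactly $q_\tau$ remain, and call the resulting partition $\mathcal P_{\tau,i}$. The records that a patch contributes at $t_i$ are determined by its separate restrictions to the parts of $\mathcal P_{\tau,i}$.

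**Batches.** In any layout, the $m_\tau$ patches of type $\tau$ can be split into three *batches* $(\tau,0),(\tau,1),(\tau,2)$, of sizes $m_{\tau,i}\le m_\tau/3+1$. We try all $2^{O(k)}$ ways of labeling each bag vertex either as unused or with a batch and a role. We keep a labeling if, in each batch, all roles of $N(D)$ occur equally often and the size bound holds.

Fix such a labeling. A *candidate* groups the vertices of each batch into sets with one vertex of each role. Each of these sets defines a map $\psi$ of the corresponding type. The candidate is a layout exactly when all these maps are proper.

We describe a candidate by a tuple $(y,z_0,z_1,z_2)$.

- For every batch $(\tau,i)$ and every part $P\in\mathcal P_{\tau,i}$, the entry $y$ gives the set of restrictions $\psi|_P$ of the maps in that batch.
- For every batch $(\tau,i)$, the entry $z_i$ says how these restrictions are combined into maps. With the restrictions listed in a fixed order, this amounts to $q_\tau-1$ permutations of $[m_{\tau,i}]$.

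The number of choices for $y$, and for each $z_i$, is at most
$$\prod_\tau k^{(d_\tau-q_\tau)m_\tau}\qquad\text{and}\qquad N:=k^{O(1)}\prod_\tau k^{(q_\tau-1)m_\tau/3},$$
respectively. By the choice of the partitions, *the trace at $t_i$ does not depend on $z_i$.* Also, whether the maps in the batches $(\tau,i)$ are proper depends only on $y$ and $z_i$. If they all are, we call $z_i$ *good*.

**The matrix product.** Fix $y$. Let $U[z_2,z_0]$ be the value of $A_{t_1}$ on the trace at $t_1$, and let $V[z_0,z_1]$ be the value of $A_{t_2}$ on the trace at $t_2$. Set an entry to $-\infty$ if one of its two indices is not good. Compute
$$\max_{z_0}\bigl(U[z_2,z_0]+V[z_0,z_1]\bigr)$$
for all pairs $(z_2,z_1)$. Each pair determines an outer trace $\sigma$, and we replace $A_t(\sigma)$ by the computed number if that is larger. Over all labelings and all $y$, this evaluates (1).

All entries lie in $\{-\infty,0,\dots,n\}$. Encode $a$ by the monomial $\xi^a$ and $-\infty$ by $0$. The computation then becomes one product of matrices of integer polynomials, and takes time $N^{2.4}n^{O(1)}$.

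**Running time.** For one labeling, the total time is $n^{O(1)}$ times $k$ raised to the power
$$\sum_\tau m_\tau\Bigl(d_\tau-q_\tau+\tfrac45(q_\tau-1)\Bigr)=\sum_\tau m_\tau d_\tau\Bigl(1-\frac{4+q_\tau}{5d_\tau}\Bigr)\le\beta^*k.$$
Here we used $\sum_\tau m_\tau d_\tau\le k$. Taking $d=s$ shows that $\beta^*\ge1-1/s$, so the bound also covers the size of the tables. ∎

### 5.4 Correctness and Running Time

*Proof of Theorems 1.2 and 1.3.* By Lemmas 5.3 and 5.5, the maximum size of a packing is $A_{\rm root}(\emptyset)/h$. A path decomposition has no join nodes, so Lemma 5.2 and the update rules give the stated running time. The lower bounds are Theorem 4.2. It remains to show that $\gamma_{\rm pw}(\text{List }H\text{-Packing})\le\kappa(1-1/s)$, since all the other problems are special cases.

On a path decomposition, a nondeterministic machine can test whether $A_{\rm root}(\emptyset)$ reaches a given target. It walks from the root to the leaf, keeps one state and a counter for the gains, and guesses an update at each node. An update deletes and then inserts $O(1)$ records. In the encoding of Lemma 5.2 this can be done in place, by shifting the list of leader positions. The machine runs in polynomial time and uses
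$$S=(1-1/s)k\log k+O(k+\log n)$$
bits of memory.

We apply the space-efficient Cook–Levin construction, as in [10, 13]. For each step of the machine, sweep over the memory and replace the variable of each bit by a fresh variable. Keep $O(\log n)$ further variables for the head positions and the control state. This gives a 3-CNF formula of polynomial size with a path decomposition of width $S+O(\log n)$. For every $\varepsilon>0$, its satisfiability can be decided in time $2^{(\kappa+\varepsilon)S}n^{O(1)}$. ∎

*Proof of Theorem 1.4.* Cycles are treated in Section 6. For other graphs we use Lemma 5.6. Since $(4+\lceil d/s\rceil)/(5d)\ge1/(5s)$, we always have $\beta^*\le1-1/(5s)$.

Suppose that $s\ge5h/6$. For $d\le s$, the term in the definition of $\beta^*$ is $1-1/d\le1-1/s$. For $s<d\le h$, it is $1-6/(5d)\le1-6/(5h)\le1-1/s$. Hence $\beta^*=1-1/s$. ∎

*Proof of Corollary 1.5.* Cycles are tame, so for them the statement follows from Theorems 1.3 and 1.4. Let $H$ be a uniformly random graph on $h$ vertices. With probability $1-o(1)$, it is 2-connected, not complete, and a core [9]. By the same theorems, it suffices to show that $s(H)\ge5h/6$ with probability $1-o(1)$. Each of the following events has probability $1-o(1)$.

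First expose the edges among $\lceil\sqrt h\rceil$ fixed vertices, and find a connected set $R$ of three of them. Next expose the edges from $R$ to the other $h-\lceil\sqrt h\rceil$ vertices. Those with no neighbor in $R$ form a set $D$ of size $(1/8+o(1))h$. Finally expose the remaining edges. Then $H[D]$ is connected, and every vertex outside $D\cup R$ has a neighbor in $D$. By Observation 2.1, $N(R)$ is a seam, and its size is $(7/8+o(1))h$. ∎

## 6 Algorithm for Packing Cycles

This section gives the algorithms for Cycle Packing and List $C_\ell$-Packing. For cycles the states are matchings, and the main task is to compose two families of matchings.

### 6.1 Composing Matchings

Let $M$ be a perfect matching on a set $U$, and let $K$ be a matching on $U$. As a multigraph, $M\cup K$ consists of paths and cycles. Let $M/K$ be the perfect matching on $U\setminus V(K)$ that pairs the ends of each path. Let $\operatorname{cyc}(M,K)$ be the number of cycles.

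**Lemma 6.1.** *Given a family $\mathcal M$ of perfect matchings on a set $U$ with $|U|\le k$, we can list all triples $(K,M/K,\operatorname{cyc}(M,K))$, for $M\in\mathcal M$ and $K$ a matching on $U$, in time $2^{O(k)}k^{|U|/2}$.*

*Proof.* Start with $K=\emptyset$, add edges to $K$ one at a time in all possible ways, and remove duplicate triples. Suppose we add $ab$. If $ab\in M/K$, we delete it from $M/K$ and count a cycle. Otherwise we replace the edges $aa'$ and $bb'$ of $M/K$ by $a'b'$. So the new triple depends only on the old one.

The pair $(K,M/K)$ is a perfect matching on $U$ with some edges marked. Hence there are $2^{O(k)}k^{|U|/2}$ triples, and each has at most $k^2$ extensions. ∎

**Lemma 6.2.** *Given sets $\mathcal A,\mathcal B$ of permutations of $[j]$, the set of all products $\pi\rho$ with $\pi\in\mathcal A$ and $\rho\in\mathcal B$ can be computed in time $(j!)^{3/2}j^{O(1)}$.*

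*Proof.* The required set is the support of the convolution of the two indicator functions. The values of this convolution are at most $j!$. So we may work modulo a prime between $j!+1$ and $2\cdot j!$, found by sieving.

The Fourier transform of the symmetric group and its inverse take $j!\cdot j^{O(1)}$ arithmetic operations [2, 3]. These algorithms use Young's seminormal form, which is defined modulo every prime larger than $j$. The transform turns convolution into one product of $d_\lambda\times d_\lambda$ matrices for each irreducible representation $\lambda$, where $\sum_\lambda d_\lambda^2=j!$. Schoolbook multiplication takes $O(\sum_\lambda d_\lambda^3)=O((j!)^{3/2})$ operations. ∎

**Lemma 6.3.** *Let $X,Y,Z$ be disjoint sets of total size at most $k$. Let $\mathcal M_1$ and $\mathcal M_2$ be families of perfect matchings on $X\cup Y$ and $Y\cup Z$, respectively. For $M_1\in\mathcal M_1$ and $M_2\in\mathcal M_2$, let $M$ be the matching on $X\cup Z$ formed by the paths of $M_1\cup M_2$, and let $c$ be the number of cycles of $M_1\cup M_2$. All pairs $(M,c)$ that arise can be listed in time $2^{O(k)}k^{k/2}$.*

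*Proof.* **Removing the edges inside $Y$.** For a pair $M_1,M_2$, define the following.

- $K_2$ is the set of edges of $M_2$ inside $Y$.
- $K_1$ is the set of edges of $M_1/K_2$ inside $Y$.
- $M'_1=(M_1/K_2)\setminus K_1$ and $M'_2=(M_2\setminus K_2)/K_1$.
- $Y'=Y\setminus V(K_1\cup K_2)$.

The matching $M_2\setminus K_2$ has no edge inside $Y$. So forming $M_2'$ closes no cycle, and $M'_2$ matches $Y'$ into $Z$. Similarly, $M'_1$ matches $Y'$ into $X$. Thus $M'_1\cup M'_2$ has no cycles and forms the same matching $M$, and $c=\operatorname{cyc}(M_1,K_2)$.

Applying Lemma 6.1 to $\mathcal M_1$ lists all tuples $(K_2,K_1,M'_1,c)$, where $K_2$ ranges over the matchings on $Y$.

On the other side, group $\mathcal M_2$ by $K_2$. For each group, apply Lemma 6.1 to the matchings $M_2\setminus K_2$, and keep the results in which the added matching $K_1$ lies inside $Y$. This lists all tuples $(K_2,K_1,M'_2)$. There are $2^{O(k)}k^{i}$ choices of $K_2$ with $i$ edges, and each costs $2^{O(k)}k^{(|Y|+|Z|-2i)/2}$. So both lists are obtained within the time bound.

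Two tuples from the two lists come from a common pair $M_1,M_2$ exactly when they agree on $(K_2,K_1)$.

**Composing the rest.** Let $j=|Y'|$. Then $M'_1$ consists of a matching $J_1$ inside $X$ and a bijection from the other $j$ vertices of $X$ to $Y'$. Likewise, $M'_2$ consists of a matching $J_2$ inside $Z$ and a bijection from $Y'$ to the other $j$ vertices of $Z$. The matching $M$ consists of $J_1$, $J_2$ and the composition of the two bijections.

For each tuple $(K_1,K_2,J_1,J_2,c)$, our lists give two sets of bijections, and we compose them by Lemma 6.2. For a given $j$, the number of tuples is at most
$$2^{O(k)}k^{(|X|-j)/2+(|Y|-j)/2+(|Z|-j)/2}\le2^{O(k)}k^{(k-3j)/2}.$$
Each tuple costs $k^{3j/2+O(1)}$, which gives the claimed bound. ∎

### 6.2 Correctness and Running Time

*Proof of Theorem 1.6, and of Theorem 1.4 for cycles.* The lower bound is Corollary 4.3. For the algorithm, use a nice tree decomposition in which every edge is introduced at exactly one node [5].

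A *partial solution* at $t$ is a set of edges introduced at or below $t$. Every vertex must have degree at most two in it, and every vertex of $W_t$ must have degree zero or two. Its *signature* consists of

- the degrees of the vertices of $B_t$,
- the perfect matching on the vertices of degree one that pairs the ends of each path, and
- the number of cycles and the number of edges.

There are $2^{O(k)}k^{k/2}n^{O(1)}$ signatures. We compute which of them occur.

Introducing or forgetting a vertex, or introducing an edge, changes a signature in at most two ways, each determined by the signature. At a join node, enumerate everything except the matching for both children. There are $2^{O(k)}n^{O(1)}$ choices, and we discard those in which the degrees of a vertex sum to more than two.

Let $Y$ be the set of vertices of degree one in both children. Let $X$ and $Z$ be the remaining vertices of degree one in the first and second child, respectively. Lemma 6.3 gives all resulting matchings, each with the number of newly closed cycles. The two partial solutions are edge-disjoint and share only bag vertices, so these are cycles of $G$. The largest number of cycles at the root solves Cycle Packing.

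For List $C_\ell$-Packing, identify $V(C_\ell)$ with $\mathbb Z_\ell$. A partial solution now also gives each non-isolated vertex a role from its list. Every chosen edge must join consecutive roles, and the two neighbors of a vertex must have different roles. The signature stores the role of each non-isolated bag vertex and the roles of its neighbors. This costs a factor of $2^{O(k)}$, and all the new conditions are checked vertex by vertex.

Under these conditions every cycle has length divisible by $\ell$, and the cycles of length $\ell$ are copies that respect the lists. So a partial solution at the root is a packing exactly when its number of edges is $\ell$ times its number of cycles. We return the largest number of cycles among these signatures. ∎
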